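\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title[Split $p$-class field towers of prescribed length]
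{Split \(p\)-class field towers of prescribed length in a fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every odd prime $p$ we construct finite $p$-class field towers of rings of
$S$-integers of every exact length $\ell\ge 3$, with the degree of the base field
fixed and the size of $S$ bounded. Every finite $p$-group is a section of the Galois
group of one of these towers. For $p=3$ one can take degree $486$ and $|S|\le 2359$.
The base fields are found by means of the trace formula for a definite unitary group
in $p$ variables.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Golod and Shafarevich \cite{GoSh} limits the width of a finite
$p$-class field tower: if the tower of a number field $K$ is finite, then the
$p$-class rank of $K$ is bounded in terms of $[K:\Q]$. The same holds for the tower of
a ring of $S$-integers of $K$, in which the primes of the finite set $S$ are required
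to split completely. The bound then depends on $[K:\Q]$ and $|S|$, or equivalently on
the rank of the group of $S$-units. It is natural to ask whether the length of a
finite tower is limited in the same way.

For odd $p$, the first finite towers with more than two stages were found by Bush and
Mayer \cite{BuMa}, who showed that the $3$-tower of $\Q(\sqrt{-9748})$ has length $3$.
Bartholdi and Bush \cite{BaBu} had earlier constructed finite Schur $\sigma$-groups of
unbounded derived length, which suggests that there is no limit even for imaginary
quadratic fields. Luo \cite{Lu} has recently proved that the towers of Zassenhaus type
$(3,3)$ over such fields are finite when $p>3$, but this does not produce long ones.

Ozaki \cite{Oz} realized every finite $p$-group as a $p$-class tower group, so every
length occurs over some number field. Bounds for the degree of that field were given
by Hajir, Maire and Ramakrishna \cite{HMR2} and improved by Kim \cite{Ki}. They grow
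with the length, because the base field is enlarged each time a layer is added to the
group. One can also cut a long finite piece out of an infinite tower by making primes
split, but this by itself gives no bound on the number of primes needed.

We show that, for every odd prime $p$, the rank of the $S$-units places no limit on
the length. More precisely (Theorem~\ref{main}), every $\ell\ge3$ is the exact length
of the $S$-split $p$-tower of a field of degree $(p-1)p^5$, with $|S|$ bounded in
terms of $p$ alone, and the Galois groups of these towers involve all finite
$p$-groups. The proof is unconditional and uses no machine computation. It does not
reach the case $S=\emptyset$, nor quadratic base fields; see Remark~\ref{rem-limits}.

Section~2 contains the arithmetic. There we find fields of fixed degree whose
$p$-class groups have bounded rank and contain $(\Z/w)^4$ for arbitrarily large powers
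$w$ of $p$. In Section~3 we define some extensions of such abelian groups by groups of
class $2$. We prove that a pro-$p$ group with few generators and relations which maps
onto one of them has a finite quotient of large derived length defined by few further
relations. Section~4 puts the two results together.

\section{Class groups of bounded rank}

Throughout, $p$ is an odd prime and $v_p$ is the $p$-adic valuation. We write $d(G)$
and $r(G)$ for the generator and relation ranks of a pro-$p$ group $G$, and
$\Cl_p(K)$ for the $p$-class group of $K$. Let $\mathrm{G}_p^\infty(K)$ be the Galois
group of the maximal unramified $p$-extension of $K$. Its generator rank is
$d(\Cl_p(K))$, and by Shafarevich \cite{Sh}
\begin{equation}\label{eq-sh}
r(\mathrm{G}_p^\infty(K))\le d(\Cl_p(K))+[K:\Q].
\end{equation}

\begin{definition}
Let $S$ be a finite set of finite primes of $K$. The {\em $S$-split $p$-class field
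tower} of $K$ is the sequence of fields beginning with $K$ in which each term is the
maximal unramified abelian $p$-extension of the previous one where all primes above
$S$ split completely. The Galois group of its union over $K$ is denoted
$\mathrm{G}_p^\infty(K,S)$.
\end{definition}

This group is the quotient of $\mathrm{G}_p^\infty(K)$ by the closed normal subgroup
generated by the Frobenius elements of $S$. Its derived length is the length of the
tower. The following way of imposing relations is standard (compare \cite{HMR1}).

\begin{lemma}\label{lem-cut}
If an open normal subgroup $R$ of $\mathrm{G}_p^\infty(K)$ is normally generated by
$s$ elements, then $\mathrm{G}_p^\infty(K)/R=\mathrm{G}_p^\infty(K,S)$ for some $S$
with $|S|\le s$.
\end{lemma}
\begin{proof}
The Frattini subgroup $\Phi(R)$ is open and normal. By Chebotarev's theorem each of
the $s$ elements is congruent modulo $\Phi(R)$ to a Frobenius element, and these
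Frobenius elements again normally generate $R$.
\end{proof}

Fields of fixed degree whose class groups contain $(\Z/w)^4$ are well known
\cite{Na}. We also need an upper bound on the $p$-rank which is independent of $w$.
It will come from the next proposition. For a CM field $k$ we write $k^+$ for the
maximal real subfield, a bar for complex conjugation, and $\pm$ for its eigenspaces.

\begin{proposition}\label{prop-class}
Let $k$ be a CM field with $\zeta_p\in k$ and $\zeta_{p^2}\notin k$. Put
$C=\Cl_p(k)^-$ and $\rho=d(C)$. For every sufficiently large $j$ there is a CM field
$K$ of degree $p$ over $k$, with $\zeta_{p^2}\notin K$, such that $\Cl_p(K)^-$ has a
subgroup isomorphic to $C\times\Z/p^{j+1}$ and has rank at most $2\rho+4$.
\end{proposition}

The idea of reading off the existence of a field from the $p$-adic valuation of a sum
of class numbers goes back to Hartung \cite{Ha} and Horie \cite{Ho}, who used it to
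prove indivisibility. We shall arrange that every term of the sum but one is forced to
be highly divisible by $p$, and then compute the exact valuation of the sum of those
terms. The exceptional term comes from the field $K_0$ of the next lemma.

Keep the notation of the proposition. Let $\Sel^-$ be the minus part of
\[
\{y\in k^\times : (y)\text{ is the $p$th power of an ideal}\}/k^{\times p}.
\]
It is an extension of $C[p]$ by $\langle\zeta_p\rangle$, so it has dimension $\rho+1$.

\begin{lemma}\label{lem-seed}
There is $\beta\in k$ with $\beta\bar\beta=1$ such that:
\begin{itemize}
\item[(i)] the valuation of $\beta$ at some prime $\fl_0\nmid p$, split over $k^+$,
is prime to $p$;
\item[(ii)] $K_0=k(\beta^{1/p})$ is a CM field with $|\Cl_p(K_0)^-|\le p^{\rho+1}|C|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be a power of $p$ such that elements congruent to $1$ modulo
$\mathfrak m$ are local $p$th powers above $p$. Let $H/k$ be the class field of
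$(\Cl_{\mathfrak m}(k)/p)^-$, where $\Cl_{\mathfrak m}(k)$ is the ray class group, and
let $H'=k(\sqrt[p]{\Sel^-})$. Complex conjugation acts by $-1$ on $\Gal(H/k)$ and by
$+1$ on $\Gal(H'/k)$, so $H$ and $H'$ are linearly disjoint over $k$. We can therefore
choose primes $\fl_0,\dots,\fl_\rho$ of degree one, above distinct rational primes
unramified in $k$, with the following properties. Their Frobenius elements form a
basis of $\Gal(H'/k)$, their Frobenius elements in $\Gal(H/k)$ have trivial product,
and the classes of the $\fl_i/\bar\fl_i$ generate $C/p$.

By the second property, $\prod_i\fl_i/\bar\fl_i$ is the product of a $p$th power and
a principal ideal $(x)$ with $x\equiv1 \bmod \mathfrak m$. Put
$\beta=(x/\bar x)^{(p+1)/2}$. Then $(\beta)$ is $\prod_i\fl_i/\bar\fl_i$ times a $p$th
power, and $K_0/k$ is ramified exactly at the $\fl_i$ and $\bar\fl_i$. All conjugates
of $\beta^{1/p}$ have absolute value $1$, so $K_0$ is a CM field. Complex conjugation
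commutes with $\Gamma=\Gal(K_0/k)$.

Let $\mathfrak L_i$ be the prime of $K_0$ above $\fl_i$. It suffices to show that the
$p$-parts of the classes of the $\mathfrak L_i/\bar{\mathfrak L}_i$ generate
$\Cl_p(K_0)^-$, because their $p$th powers come from $C$. If they do not, some
$\Gamma$-invariant character $\eta$ of $\Cl_p(K_0)^-$ of order $p$ vanishes on them.
The field cut out by $\eta$ is Galois of degree $p^2$ over $k$, and its group splits
into a plus and a minus part. Hence $\eta$ is the restriction of a minus character
$\eta'$ of $k$ with values in $\Fp$, unramified outside the $\fl_i$ and $\bar\fl_i$.

For $y\in\Sel^-$ the local symbols $\eta'_{\fl_i}(y)$ and $\eta'_{\bar\fl_i}(y)$ are
equal, and all the other local symbols vanish. Reciprocity gives
$\sum_i\eta'_{\fl_i}(y)=0$. By the first property $\Sel^-$ maps onto
$\bigoplus_i\cO_{\fl_i}^\times/p$, so $\eta'$ is unramified. Now
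$\eta'(\fl_i/\bar\fl_i)=\eta(\mathfrak L_i/\bar{\mathfrak L}_i)=0$ for all $i$, and
the third property gives $\eta'=0$, a contradiction.
\end{proof}

We recall one local result. Let $E$ be a non-archimedean local field with valuation
$v$ and residue field of order $q$. In the spherical Hecke algebra of
$\mathrm{GL}_p(E)$, let $T_0=1,T_1,\dots,T_p$ be the usual generators. Let $f_n$ be
the $n$th power sum of the roots of
\begin{equation}\label{eq-hecke}
\sum_{i=0}^p(-1)^iq^{i(i-1)/2}\,T_i\,X^{p-i}.
\end{equation}
By Newton's identities $f_n$ is an integer-valued function. It is Drinfeld's function
of level $n$, with Satake transform $q^{n(p-1)/2}(z_1^n+\dots+z_p^n)$. We normalize
orbital integrals $O_\gamma$ by giving volume $1$ to $\mathrm{GL}_p(\cO_E)$ and to the
maximal compact subgroup of each torus.

\begin{lemma}[Drinfeld; see {\cite[Chapter 4]{La}}]\label{lem-dr}
Let $\gamma\in\mathrm{GL}_p(E)$ be regular semisimple, and write $E[\gamma]$ as a
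product of fields.
\begin{itemize}
\item[(i)] If $O_\gamma(f_n)\ne0$, then $v(\det\gamma)=n$ and $\gamma$ is a unit in
all but one of these fields.
\item[(ii)] If $E[\gamma]$ is the unramified extension of degree $p$ and
$v(\det\gamma)=n$, then $O_\gamma(f_n)=p$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-class}]
Take $\beta$, $\fl_0$ and $K_0$ from Lemma~\ref{lem-seed}, and put
$\alpha_0=\beta^{1/p}$.

\smallskip
{\em Step 1: the trace formula.}
Let $\bU$ be the unitary group over $k^+$ of the Hermitian form
$\mathrm{Tr}_{K_0/k}(x\bar y)$ on $K_0$. Multiplication by $\alpha_0$ is an element of
$\bU(k^+)$. The group is compact at infinity, so $\bU(k^+)$ is discrete and cocompact
in the group $\bU(\mathbb A_f)$ of finite adelic points. For a finite place $v$ of
$k^+$ let $U_v\le\bU(k^+_v)$ be the stabilizer of the completion of $\cO_{K_0}$. Give
volume $1$ to $U_v$ and to the maximal compact subgroups of tori. For a locally
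constant function $\varphi=\bigotimes\varphi_v$ of compact support, acting on the
locally constant functions on $\bU(k^+)\backslash\bU(\mathbb A_f)$, the trace formula
for a compact quotient reads
\begin{equation}\label{eq-tf}
\mathrm{Tr}(\varphi)=\sum_{\alpha}c(\alpha)\prod_vO_\alpha(\varphi_v).
\end{equation}
Here $\alpha$ runs over the conjugacy classes of $\bU(k^+)$, only finitely many terms
are nonzero, and $c(\alpha)$ is the volume of $T(k^+)\backslash T(\mathbb A_f)$ for the
centralizer $T$ of $\alpha$.

Choose a finite set $\Sigma$ of places, containing those above $p$ and those at which
$\beta$ is not a unit, such that $O_{\alpha_0}(1_{U_v})=1$ for $v\notin\Sigma$ (see
\cite[\S7]{Ko}). Put $\varphi_v=1_{U_v}$ for $v\notin\Sigma$. For $v\in\Sigma$ let
$\Omega_v$ be the coset of $\alpha_0$ with respect to a small compact open subgroup of
its local centralizer $T_{0,v}$. The conjugation map
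$\bU(k_v^+)/T_{0,v}\times\Omega_v\to\bU(k^+_v)$ is then an open embedding. So there is
a rational-valued $\varphi_v$, supported on conjugates of $\Omega_v$, whose orbital
integral is $1$ at each point of $\Omega_v$.

Only finitely many classes contribute to \eqref{eq-tf}. By enlarging $\Sigma$ and
shrinking the $\Omega_v$ we remove all those which fail to be conjugate to $\alpha_0$
at some place. The classes with the same characteristic polynomial as $\alpha_0$ are
distinguished by a totally positive element of $K_0^+$ modulo norms from $K_0$. By
Hasse's norm theorem, only the class of $\alpha_0$ is left. Thus
$\mathrm{Tr}(\varphi)=c_0$, where $c_0=c(\alpha_0)$.

Suppose that $\alpha\in\bU(k^+)$ has $O_\alpha(\varphi_v)\ne0$ for all $v\in\Sigma$.
At $\fl_0$ the algebra $K=k[\alpha]$ is isomorphic to the completion of $K_0$. Hence
$K$ is a field of degree $p$ over $k$ which is ramified at $\fl_0$, and in particular
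$\zeta_{p^2}\notin K$. It is a CM field, since all conjugates of $\alpha$ have absolute
value $1$. The centralizer $T$ is the norm one torus of $K/K^+$, and $c(\alpha)$ is
the class number of $T$ divided by the number of roots of unity in $K$. The inclusion
of $T$ and the map $x\mapsto x/\bar x$ identify the $p$-part of the class group of $T$
with $\Cl_p(K)^-$. Therefore
\begin{equation}\label{eq-vol}
v_p(c(\alpha))=v_p|\Cl_p(K)^-|-1 .
\end{equation}

\smallskip
{\em Step 2: an auxiliary prime.}
The field $H'=k(\sqrt[p]{\Sel^-})$ contains $\zeta_{p^2}$, but it contains neither
$\zeta_{p^3}$ nor $\beta^{1/p}$. So there is a prime $\fq$ of $k$, split over $k^+$ and
not above $\Sigma$, with norm $q$, such that
\begin{equation}\label{eq-q}
\fq\text{ splits completely in }H',\qquad \fq\text{ is inert in }K_0,\qquad v_p(q-1)=2.
\end{equation}
At the place below $\fq$ the group $\bU$ is $\mathrm{GL}_p(k_\fq)$. Let
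$\varphi^{(n)}$ be obtained from $\varphi$ by replacing the factor at this place by
$f_n$. We take $n=n_0p^j$, where $n_0$ is a fixed, sufficiently divisible integer
prime to $p$, and $j$ is large.

\smallskip
{\em Step 3: the spectral side.}
The operator $\varphi$ and the $T_i$ commute. They act on the space of functions on a
fixed finite set $\bU(k^+)\backslash\bU(\mathbb A_f)/U$, where $U$ is a compact open
subgroup which is maximal at $\fq$. Decompose this space over $\overline\Q_p$ into
generalized eigenspaces for the $T_i$. For each system of eigenvalues $\chi$, let
$m_\chi$ be the trace of $\varphi$ on its generalized eigenspace, and let
$\lambda_{\chi,1},\dots,\lambda_{\chi,p}$ be the corresponding roots of
\eqref{eq-hecke}. Then
\[
\sum_\chi m_\chi=c_0,\qquad
\mathrm{Tr}(\varphi^{(n)})=\sum_\chi m_\chi\sum_{i=1}^p\lambda_{\chi,i}^{\,n}.
\]
The $T_i$ are given by integer matrices and $T_p$ by a permutation matrix. So the
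$\lambda_{\chi,i}$ are algebraic integers, and for each $\chi$ their product is
$q^{p(p-1)/2}$ times a root of unity. In particular they are $p$-adic units. We choose
$n_0$ so that all $\lambda_{\chi,i}^{n_0}$ are principal units. Then
$\lambda_{\chi,i}^n=1+n\log\lambda_{\chi,i}+O(p^{2j})$ as $j\to\infty$, where $\log$ is
the $p$-adic logarithm. It follows that
\[
\mathrm{Tr}(\varphi^{(n)})=p\,c_0+n\,c_0\,\frac{p(p-1)}2\log q+O(p^{2j}).
\]
By \eqref{eq-q}, for all large $j$ we have
\begin{equation}\label{eq-val}
v_p\bigl(\mathrm{Tr}(\varphi^{(n)})-p\,c_0\bigr)=v_p(c_0)+j+3 .
\end{equation}

\smallskip
{\em Step 4: the geometric side.}
The ray class groups of the centre of $\bU$ are finite. So, for suitable $n_0$ and all
large $j$, there is $z\in k$ with $z\bar z=1$ which has valuation $n/p$ at $\fq$, is a
unit away from $\fq\bar\fq$, and satisfies $z\Omega_v=\Omega_v$ for all $v\in\Sigma$.
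By Lemma~\ref{lem-dr}(ii), the class of $z\alpha_0$ contributes exactly $p\,c_0$ to the
trace formula for $\varphi^{(n)}$. It is the only contributing class $\alpha$ for
which $\fq$ is inert in $k[\alpha]$. Indeed, for such a class $\alpha/z$ is a unit at
$\fq$, so it contributes to the trace formula for $\varphi$ and is conjugate to
$\alpha_0$.

All the orbital integrals of $\varphi^{(n)}$ are integers. At $v\in\Sigma$ they are $0$
or $1$. At $v\notin\Sigma$ they are sums of values of an integer-valued
$U_v$-bi-invariant function, weighted by indices of open subgroups in the maximal
compact subgroup of the centralizer. By \eqref{eq-val} there is therefore a
contributing class $\alpha$, other than that of $z\alpha_0$, with
$v_p(c(\alpha))\le v_p(c_0)+j+3$. Put $K=k[\alpha]$ and $D=\Cl_p(K)^-$. Then $\fq$ is
not inert in $K$, and \eqref{eq-vol} and Lemma~\ref{lem-seed} give
\begin{equation}\label{eq-upper}
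|D|\le p^{\,j+\rho+4}\,|C|.
\end{equation}

\smallskip
{\em Step 5: the structure of $D$.}
The element $\alpha^p/\beta$ is a unit away from $\fq\bar\fq$. By
Lemma~\ref{lem-dr}(i) we have
\begin{equation}\label{eq-rel}
(\alpha)=\fB\,(\mathfrak Q/\bar{\mathfrak Q})^{n/f},\qquad \fB^p=\beta\cO_K,
\end{equation}
where $\mathfrak Q$ is a prime above $\fq$ of residue degree $f<p$. The class of $\fB$
lies in $D[p]$.

We claim that $C\to D$ is injective and that its image does not contain the class of
$\fB$. Let $\fc$ be an ideal of $k$ with class in $C[p]$, say $\fc^p=(y)$, and suppose
that $\fB^i\fc\,\cO_K=(x)$ with $i\in\{0,1\}$. Then $x^p=\beta^iy\varepsilon$ for a
unit $\varepsilon$ of $K$. The quotient $\varepsilon/\bar\varepsilon$ is a root of
unity, hence a power of $\zeta_p$ times a $p$th power. So $\beta^{2i}y'$ is a $p$th
power in $K$ for some $y'\in\langle\zeta_p\rangle\, y/\bar y$, and $y'$ represents an
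element of $\Sel^-$.

If $i=0$, then $y'$ is a $p$th power in $k$, because $K/k$ is ramified at $\fl_0$.
Hence $\fc/\bar\fc$ is principal, and so is $\fc$. This proves injectivity. In
particular, a class of $C$ mapping to the inverse of the class of $\fB$ would lie in
$C[p]$, and we would be in the case $i=1$. But then $K=k(\sqrt[p]{\beta^2y'})$, and
$\fq$ is inert in $K$ by \eqref{eq-q}. This contradiction proves the claim.

Let $g\in D$ be the $p$-part of the class of $\mathfrak Q/\bar{\mathfrak Q}$. Since
$v_p(n/f)=j$, the claim and \eqref{eq-rel} show that $g$ has order $p^{j+1}$ and that
$\langle g\rangle\cap C=1$. By \eqref{eq-upper} the subgroup $C\times\langle g\rangle$
has index at most $p^{\rho+3}$ in $D$. Hence $d(D)\le(\rho+1)+(\rho+3)$.
\end{proof}

Put $\rho_p=d(\Cl_p(\Q(\zeta_p))^-)$.

\begin{corollary}\label{cor-class}
For every power $w$ of $p$ there is a field $k\ni\zeta_p$ of degree $(p-1)p^4$ such
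that $\Cl_p(k)$ maps onto $(\Z/w)^4$ and has rank at most $32\rho_p+121$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop-class} four times, starting from $\Q(\zeta_p)$. The
resulting minus class group contains $(\Z/w)^4$, so it also maps onto this group, and
its rank is at most $16\rho_p+60$. By the reflection theorem
\cite[Theorem 10.11]{Wa}, the rank of the plus part is at most one more than that of
the minus part.
\end{proof}

\section{Long quotients with few relations}

Fix an integer $m\ge2$ and a power $w$ of $p$. Let $m'$ be the least power of $p$ with
$m'\ge m$. Put
\[
M=\Fp[s]/(s^m),\qquad W=\Fp[t]/(t^w),\qquad
\Delta=\langle\delta_1,\delta_2\rangle\times\langle\delta_3,\delta_4\rangle
=(\Z/m')^2\times(\Z/w)^2 .
\]
Let $\delta_1,\delta_2$ act on $M$ as multiplication by $1+s$ and $1+s^2$, and
trivially on $W$. Let $\delta_3,\delta_4$ act on $W$ as multiplication by $1+t$ and
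$1+t^2$, and trivially on $M$. The second operator on each space is there to make its
tensor square need few generators, a device taken from Baumslag \cite{Ba}.

The group $\Delta$ acts on the graded associative algebra
\[
R=\bigoplus_{i\ge0}R_i,\qquad R_i=\textstyle\bigwedge^iM\otimes W^{\otimes i}.
\]
This algebra is generated by $V=R_1=M\otimes W$ subject to relations of degree $2$,
and $R_i=0$ for $i>m$. Inside the matrix algebra $\Mat_5(R)$, with matrix units
$E_{ij}$, put
\[
\fg_1=\bigoplus_{i\ne j}E_{ij}V,\qquad \fg_2=[\fg_1,\fg_1],\qquad
Q=\ker\bigl(\textstyle\bigwedge^2\fg_1\to\fg_2\bigr).
\]

\begin{definition}\label{def-B}
Make $\fg_1\oplus\fg_2$ into a group of class $2$ and exponent $p$ by the rule
$x\cdot y=x+y+\frac12[x,y]$. We let $B_{m,w}$ be its semidirect product with $\Delta$.
\end{definition}

\begin{remark}\label{rem-semiab}
The $\Delta$-module $V$ is generated by $1\otimes1$. So $B_{m,w}$ is generated by
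$\Delta$ and the $20$ elements $\xi_{ij}=E_{ij}(1\otimes1)$ with $i\neq j$. The normal
closure of $\xi_{ij}$ lies in $E_{ij}V\oplus\fg_2$, and is therefore elementary
abelian.
\end{remark}

\begin{lemma}\label{lem-Q}
The $\Delta$-module $Q$ can be generated by $1600$ elements.
\end{lemma}
\begin{proof}
The coinvariants of $M\otimes M$ are a quotient of $\Fp[[s,s']]$ in which
$(1+s)(1+s')=1$ and $(1+s^2)(1+s'^2)=1$. The first equation gives $s'=-s/(1+s)$. The
second then reads $s^2(2+\cdots)=0$. So $M\otimes M$ is generated by two elements.
The same holds for $W\otimes W$, and hence $V\otimes V$ is generated by four.

Write $\fg_1=Z\otimes V$, where $Z$ is the $20$-dimensional span of the $E_{ij}$ with
$i\ne j$. Splitting $M\otimes M$ and $W\otimes W$ into symmetric and alternating
tensors decomposes $V\otimes V$ into four submodules $V_1,\dots,V_4$. The interchange
of the two factors acts on each of them by a sign. The product map $V\otimes V\to R_2$
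kills two of them and is injective on the sum of the other two. Identifying
$\bigwedge^2\fg_1$ with the alternating tensors, we see that
$Q=\bigoplus_\nu Z_\nu\otimes V_\nu$ for certain subspaces $Z_\nu$ of $Z\otimes Z$.
Thus $Q$ is a direct summand of $(V\otimes V)^{400}$.
\end{proof}

The next lemma is a graded Lie algebra version of the fact that the Steinberg
relations follow from those of low degree; compare Krsti\'c and McCool \cite{KrMc}.

\begin{lemma}\label{lem-nil}
Let $\ff=\bigoplus_{n\ge1}\ff_n$ be the Lie algebra over $\Fp$ generated by $\fg_1$
with relations $Q$. Then $\ff_{m+2}=0$.
\end{lemma}
\begin{proof}
By definition, every relation of degree $2$ which holds in $\Mat_5(R)$ holds in $\ff$.
We construct linear maps $x_{ij}:V^{\otimes n}\to\ff_n$, for $i\ne j$ and $n\ge1$,
such that
\begin{align}
[x_{ij}(u),x_{kl}(v)]&=0 &&\text{if } j\ne k\text{ and } i\ne l,\label{eq-s1}\\
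[x_{ij}(u),x_{jk}(v)]&=x_{ik}(uv) &&\text{if } i\ne k.\label{eq-s2}
\end{align}
In degree $1$ put $x_{ij}(v)=E_{ij}v$. In degree $2$ use \eqref{eq-s2} as the
definition; the required identities hold for matrices, hence in $\ff$.

Let $n\ge3$ and assume the construction done in lower degrees. Fix $i\ne k$ and a
product of $n$ vectors. For $1\le c<n$ and $j\notin\{i,k\}$, let $b(c,j)$ be the left
side of \eqref{eq-s2} when the product is cut after the $c$th factor. If $i,j,l,k$ are
distinct, the Jacobi identity and the relations of lower degree give
\[
[x_{ij}(u),x_{jk}(vz)]=[x_{ij}(u),[x_{jl}(v),x_{lk}(z)]]=[x_{il}(uv),x_{lk}(z)].
\]
So $b(c,j)=b(c',l)$ whenever $c\ne c'$ and $j\ne l$. There are at least two cuts and
three choices of $j$, so all the $b(c,j)$ are equal. This defines $x_{ik}$ in degree
$n$ and proves \eqref{eq-s2}. For \eqref{eq-s1} we may assume that $u=u'u''$. Choose
$a\notin\{i,j,k,l\}$. Then $x_{ij}(u)=[x_{ia}(u'),x_{aj}(u'')]$, and both entries
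commute with $x_{kl}(v)$. This completes the construction.

The maps $x_{ij}$ kill the quadratic relations of $R$. By \eqref{eq-s2} they kill the
ideal generated by these, so they vanish in degrees above $m$. Let $X_n$ be the span of
their values in degree $n$. Let $Y_n$ be the span of the elements
$h_{ij}(u,v)=[x_{ij}(u),x_{ji}(v)]$ of degree $n$. Clearly
$[X_n,\ff_1]\subseteq X_{n+1}+Y_{n+1}$. We claim that $[Y_n,\ff_1]\subseteq X_{n+1}$.

If $\{k,l\}\ne\{i,j\}$, then $[h_{ij}(u,v),x_{kl}(z)]\in X_{n+1}$ by the Jacobi
identity, \eqref{eq-s1} and \eqref{eq-s2}. It therefore suffices to express
$h_{ij}(u,v)$ through elements whose index sets differ from $\{i,j\}$. Choose distinct
$a,b\notin\{i,j\}$. In degree $2$ we have $h_{ij}=h_{ib}+h_{aj}-h_{ab}$, since this
holds for matrices. In higher degree we may assume that $u=u'u''$, and the Jacobi
identity gives
\[
h_{ij}(u'u'',v)=h_{ia}(u',u''v)+h_{aj}(u'',vu').
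\]
This proves the claim. By induction $\ff_n=X_n+Y_n$ for all $n$. Hence
$\ff_{m+1}=Y_{m+1}$ and $\ff_{m+2}\subseteq X_{m+2}=0$.
\end{proof}

\begin{definition}
Let $A_m$ be the free associative $\Fp$-algebra on $z_1,\dots,z_m$ modulo the terms of
degree greater than $m$. We let $F_m$ be the finite $p$-group generated by the units
$1+z_1,\dots,1+z_m$.
\end{definition}

\begin{remark}\label{rem-Fm}
Every finite $p$-group $P$ is a quotient of $F_m$ for all large $m$, because the
augmentation ideal of $\Fp[P]$ is nilpotent. If $m=2^e$, then $F_m$ has derived length
at least $e+1$: the $e$-fold derived word in the $m$ generators has a nonzero leading
term of degree $m$.
\end{remark}

Recall that a {\em section} of a group is a quotient of one of its subgroups. Although
$B_{m,w}$ has derived length at most $3$, any group with few relations which maps onto
it must be much longer.

\begin{proposition}\label{prop-group}
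Given $d$, $r$ and $m\ge2$, the following holds for all sufficiently large powers $w$
of $p$. Let $G$ be a pro-$p$ group with $d(G)\le d$ and $r(G)\le r$ which maps onto
$B_{m,w}$. Then $G$ has a finite quotient $H$, defined by at most $d+1690$ additional
relations, whose commutator subgroup $H'$ has nilpotency class at most $m+1$ and has
$F_m$ as a section.
\end{proposition}
\begin{proof}
{\em The quotient.} Lift the $\delta_\nu$ and the $\xi_{ij}$ to $G$, keeping the same
names. We impose four sets of relations, all of which hold in $B_{m,w}$.
\begin{itemize}
\item[1.] At most $d$ elements of $\ker(G\to B_{m,w})$ which, together with the lifts,
generate $G$.
\item[2.] The $10$ defining relations of $\Delta$ on the $\delta_\nu$.
\item[3.] For each $\xi_{ij}$, the four products of conjugates of $\xi_{ij}$, taken in
any order, which correspond to the elements
\[
p,\qquad(\delta_1-1)^m,\qquad\delta_2-1-(\delta_1-1)^2,\qquad\delta_4-1-(\delta_3-1)^2 .
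\]
These elements generate the annihilator of $V$ in $\Z_p[\Delta]$.
\end{itemize}
After these $d+90$ relations, the kernel of the map to $\Delta$ is the normal closure
of the $\xi_{ij}$. Its abelianization is a quotient of $\fg_1$ and maps onto $\fg_1$,
so it equals $\fg_1$.
\begin{itemize}
\item[4.] For each of the $1600$ generators of $Q\subseteq\bigwedge^2\fg_1$ given by
Lemma~\ref{lem-Q}, a corresponding product of commutators in this kernel.
\end{itemize}
Let $H$ be the resulting group and $N=\ker(H\to\Delta)$. Then $N^{ab}=\fg_1$, and the
graded Lie algebra of the lower central series of $N$ is a quotient of $\ff$. By
Lemma~\ref{lem-nil}, $N$ is finite of class at most $m+1$. So $H$ is finite, and
$H'\le N$ has class at most $m+1$.

\smallskip
{\em A representation of $N$.} From now on, implied constants depend only on $p$, $d$,
$r$ and $m$. By the Reidemeister--Schreier theorem,
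\[
r(N)\le|\Delta|\,(r+d+1690)=O(w^2).
\]
Take a minimal presentation $F\to N$, where $F$ is the free pro-$p$ group on lifts of
a basis $(e_\mu)$ of $\fg_1$. Let $A\subseteq\Mat_5(R)$ be the graded subalgebra
generated by $1$ and $\fg_1$. Let $\theta:F\to A^\times$ send the generators to the
elements $1+e_\mu$.

Let $\omega$ be one of the defining relators. Modulo triple commutators it is a
product of $p$th powers and commutators of generators. Its commutator part lies in $Q$,
because $N$ maps onto the group $\fg_1\oplus\fg_2$. Since $p\ge3$, it follows that
$\theta(\omega)-1$ has no terms of degree less than $3$. Let $J$ be the ideal of $A$
generated by the elements $\theta(\omega)-1$. As $A$ vanishes in degrees above $m$,
this ideal is spanned by the products $x(\theta(\omega)-1)y$, where $x$ and $y$ are
words in the $e_\mu$ of total length at most $m-3$. We have $\dim\fg_1=20mw$, so
\begin{equation}\label{eq-J}
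\dim J=O(w^{m-1}).
\end{equation}
The map $\theta$ induces a homomorphism $N\to(A/J)^\times$.

\smallskip
{\em The section.} For an injective map $c:\{1,\dots,m\}^2\to\{1,\dots,w-1\}$ put
\[
y_a=\sum_{i=1}^mE_{i,i+1}\bigl(s^{i-1}\otimes t^{c(a,i)}\bigr)\in\fg_1
\qquad(1\le a\le m),
\]
with matrix indices read modulo $5$. Let $P_c\subseteq\Mat_5(R_m)$ be the span of the
products $y_{a_1}\cdots y_{a_m}$. The nonzero terms in the expansion of such a product
come from permutations $(i_1,\dots,i_m)$ of $(1,\dots,m)$. Each involves the tensor
\[
t^{c(a_1,i_1)}\otimes\dots\otimes t^{c(a_m,i_m)},
\]
whose exponents are $m$ distinct values of $c$. This tensor determines all the $a_\nu$
and $i_\nu$, and the identity permutation gives a nonzero term. So the $m^m$ products
are linearly independent. Moreover, for any family of maps $c$ whose images pairwise
have fewer than $m$ elements in common, the sum of the $P_c$ is direct. A maximal such
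family has at least
\[
\binom{w-1}{m^2}\bigg/\left(\binom{m^2}{m}\binom{w-1}{m^2-m}\right)\gg w^m
\]
members. By \eqref{eq-J}, if $w$ is large then $P_c\cap J=0$ for some $c$. Fix such
a $c$.

Each $y_a$ lies in $(\delta_3-1)\fg_1$, so it lifts to an element $h_a\in H'$. The image
of $h_a$ in $A/J$ is represented by $1+y_a+(\text{terms of higher degree})$. Sending
$1+z_a$ to this image defines an algebra homomorphism $A_m\to A/J$. It is injective on
the homogeneous part of degree $m$, by the choice of $c$. Every nonzero ideal of $A_m$
meets that part, so the homomorphism is injective. Hence the subgroup
$\langle h_1,\dots,h_m\rangle$ of $H'$ maps onto $F_m$.
\end{proof}

\section{Towers of prescribed length}

We are now ready to prove the main result. Recall that $\rho_p$ is the rank of the
minus part of the $p$-class group of $\Q(\zeta_p)$.

\begin{theorem}\label{main}
Let $p$ be an odd prime, and put
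\[
s_p=p\,(p^4+32\rho_p+142)+1690 .
\]
For every $\ell\ge3$ there are infinitely many number fields $K$ of degree $(p-1)p^5$,
each with a set $S$ of at most $s_p$ primes, such that:
\begin{itemize}
\item[(i)] the $S$-split $p$-class field tower of $K$ is finite of length exactly
$\ell$;
\item[(ii)] its Galois group $\mathrm{G}_p^\infty(K,S)$ has $F_{m}$ as a section,
where $m=2^{\ell-2}$.
\end{itemize}
In particular, every finite $p$-group is a section of one of these finite groups.
\end{theorem}
\begin{proof}
Put $m=2^{\ell-2}$, $d=s_p-1690$ and $r=d+(p-1)p^5$. Choose $w\ge m'$ large enough for
Proposition~\ref{prop-group}, and let $k$ be the field given by
Corollary~\ref{cor-class}. It has an unramified extension with group $\Delta$.

We first realize $B=B_{m,w}$ over $k$, by the wreath product method used by
Kisilevsky and Sonn \cite{KiSo}. Number the elements $\xi_{ij}$ as
$\xi_1,\dots,\xi_{20}$ and put $B_\nu=\langle\Delta,\xi_1,\dots,\xi_\nu\rangle$. We
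show by induction that there is a $B_\nu$-extension $L_\nu/k$ which is unramified
outside $\nu$ primes $\fp_1,\dots,\fp_\nu$ not dividing $p$, and has ramification
indices at most $p$. The case $\nu=0$ has just been noted.

Given $L_{\nu-1}$, Chebotarev's theorem provides a prime element $\pi$ of $L_{\nu-1}$
which is congruent to $1$ modulo a high power of $p$ and lies above a new prime
$\fp_\nu$ of $k$ that splits completely in $L_{\nu-1}$. Adjoin the $p$th roots of all
the conjugates of $\pi$ over $k$. The resulting field is ramified over $L_{\nu-1}$
only above $\fp_\nu$, with index $p$. Since $\zeta_p\in k$, its Galois group over $k$
is an extension of $B_{\nu-1}$ by the free module $\Fp[B_{\nu-1}]$, and such an
extension splits. By Remark~\ref{rem-semiab} the group
$\Fp[B_{\nu-1}]\rtimes B_{\nu-1}$ maps onto $B_\nu$. This gives $L_\nu$.

Put $L=L_{20}$. Choose a further prime $\fp_0\nmid p$ such that
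$\fp_0\fp_1\cdots\fp_{20}$ is principal, with generator $b$, and let $K=k(b^{1/p})$.
This field has degree $(p-1)p^5$, and varying $\fp_0$ gives infinitely many such
fields. Since $K/k$ is ramified at $\fp_0$, we have $K\cap L=k$. By Abhyankar's lemma
$LK/K$ is unramified. Thus $G=\mathrm{G}_p^\infty(K)$ maps onto $B$.

At most $21+p^4$ primes ramify in $K/k$, since $k$ has at most $p^4$ primes above $p$.
The $\Gal(K/k)$-coinvariants of $\Cl_p(K)/p$ correspond to an unramified extension of
$K$ which is abelian over $k$. Their dimension is therefore at most
$d(\Cl_p(k))+21+p^4$. By Nakayama's lemma and Corollary~\ref{cor-class},
\[
d(G)\le p\,(32\rho_p+121+21+p^4)=d .
\]
By \eqref{eq-sh} we also have $r(G)\le r$.

Let $H$ be the finite quotient of $G$ given by Proposition~\ref{prop-group}. By
Lemma~\ref{lem-cut} we have $H=\mathrm{G}_p^\infty(K,S)$ for some $S$ with
$|S|\le d+1690=s_p$. The group $H'$ has $F_m$ as a section, which proves (ii). By
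Remark~\ref{rem-Fm} the derived length of $H'$ is at least $\ell-1$. On the other hand
$H'$ has class at most $m+1<2^{\ell-1}$, so its derived length is at most $\ell-1$.
Hence $H$ has derived length exactly $\ell$, which proves (i). The final assertion
follows from (ii) and Remark~\ref{rem-Fm}.
\end{proof}

Since $\rho_3=0$, the theorem takes the following form for $p=3$.

\begin{corollary}
For every $\ell\ge3$ there is a number field of degree $486$, with a set $S$ of at most
$2359$ primes, whose $S$-split $3$-class field tower has length exactly $\ell$.
\end{corollary}

\begin{remark}\label{rem-limits}
Theorem~\ref{main} shows that the Golod--Shafarevich bound for rings of $S$-integers
has no analogue for the length. It does not settle the question for $S=\emptyset$. The
trace formula controls the class groups of the fields in Corollary~\ref{cor-class},
but it gives no information on the commutator relations in their tower groups. We
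therefore do not know that their full $p$-class towers are finite, and the primes in
$S$ are used to supply the relations that force finiteness.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BaBu} L. Bartholdi and M. R. Bush, \emph{Maximal unramified $3$-extensions of
imaginary quadratic fields and $\mathrm{SL}_2(\Z_3)$}, J. Number Theory \textbf{124}
(2007), 159--166.

\bibitem{Ba} G. Baumslag, \emph{A finitely presented metabelian group with a free
abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972),
61--62.

\bibitem{BuMa} M. R. Bush and D. C. Mayer, \emph{$3$-class field towers of exact length
$3$}, J. Number Theory \textbf{147} (2015), 766--777.

\bibitem{GoSh} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv.
Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem{HMR1} F. Hajir, C. Maire and R. Ramakrishna, \emph{Cutting towers of number
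fields}, Ann. Math. Qu\'ebec \textbf{45} (2021), 321--345.

\bibitem{HMR2} F. Hajir, C. Maire and R. Ramakrishna, \emph{On Ozaki's theorem
realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number Theory
\textbf{18} (2024), 771--786.

\bibitem{Ha} P. Hartung, \emph{Proof of the existence of infinitely many imaginary
quadratic fields whose class number is not divisible by $3$}, J. Number Theory
\textbf{6} (1974), 276--278.

\bibitem{Ho} K. Horie, \emph{Trace formulae and imaginary quadratic fields}, Math. Ann.
\textbf{288} (1990), 605--612.

\bibitem{Ki} K.-S. Kim, \emph{Maximal unramified $p$-extensions with prescribed Galois
groups: a quantitative refinement of Ozaki's theorem}, arXiv:2609.22766.

\bibitem{KiSo} H. Kisilevsky and J. Sonn, \emph{On the minimal ramification problem for
$\ell$-groups}, Compos. Math. \textbf{146} (2010), 599--606.

\bibitem{Ko} R. E. Kottwitz, \emph{Stable trace formula: elliptic singular terms},
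Math. Ann. \textbf{275} (1986), 365--399.

\bibitem{KrMc} S. Krsti\'c and J. McCool, \emph{Presenting
$\mathrm{GL}_n(k\langle T\rangle)$}, J. Pure Appl. Algebra \textbf{141} (1999),
175--183.

\bibitem{La} G. Laumon, \emph{Cohomology of Drinfeld modular varieties, Part I},
Cambridge Stud. Adv. Math. 41, Cambridge University Press, 1996.

\bibitem{Lu} Y. Luo, \emph{On Boston's unramified conjecture for $\mathrm{GL}_2$ and
McLeman's $(3,3)$-conjecture}, arXiv:2609.37252.

\bibitem{Na} S. Nakano, \emph{On ideal class groups of algebraic number fields}, J.
Reine Angew. Math. \textbf{358} (1985), 61--75.

\bibitem{Oz} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with
prescribed Galois groups}, Invent. Math. \textbf{183} (2011), 649--680.

\bibitem{Sh} I. R. Shafarevich, \emph{Extensions with prescribed ramification points},
Publ. Math. IH\'ES \textbf{18} (1963), 71--95.

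\bibitem{Wa} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Grad.
Texts in Math. 83, Springer, 1997.

\end{thebibliography}

\end{document}
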